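\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On the Reductions from Network Coding and Matroid Representation to Index Coding:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{index coding} problem, a sender broadcasts to clients that each request one message and already hold some of the others. El Rouayheb, Sprintson, and Georghiades associated with every coding network an index coding instance that has a perfect linear code exactly when the network has a linear code, with the same field and block length. They proved a parallel result for multilinear representations of matroids.

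We give a short, self-contained proof of both theorems, for the original instances. A dimension count shows that the kernel of a perfect encoder is the graph of a linear map. This map is already the matroid representation, and it becomes the network code once the input and output edges are reset. The proof computes no decoding function, inverts no matrix, and uses no induction on the network. A small change covers non-linear zero-error network codes as well.
\end{abstract}

\section{Introduction}

A broadcast can often be shortened when the receivers already know part of the data. The index coding problem asks how short it can be made. Although it involves only one sender and one channel, the problem can express the linear solvability of any coding network and the representability of any matroid \cite{ESG}.

A small example suggests the reason. Suppose that each of three clients requests a different one of the messages $x_1,x_2,x_3$ and holds the other two. The single transmission $x_1+x_2+x_3$ serves them all. Its kernel is described by the substitution $x_3=-x_1-x_2$, after which any two messages determine the third. The same substitution solves the butterfly network and represents the uniform matroid $U_{2,3}$. Our proof applies this observation to arbitrary networks and matroids.

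\subsection*{Related Work}

Index coding originates with Birk and Kol \cite{BK}. Bar-Yossef et al.\ \cite{BBJK} described decodability in terms of the pairs of inputs that an encoder must separate. The two theorems proved here are due to El Rouayheb, Sprintson, and Georghiades \cite[Theorems 5 and 12]{ESG}, who established them by block matrix calculations. We use their instances and, up to a sign, their encoder.

The closest earlier proof, and the simplest that we know for general networks, is that of Effros, El Rouayheb, and Langberg \cite{EEL}. For a variant of the construction, they extended the equivalence to non-linear codes and to a positive error probability. The idea of fixing the broadcast value, and counting to see that each source vector then has exactly one completion, is theirs.

The use of the kernel is also known. Mazumdar \cite{Maz} and Shanmugam and Dimakis \cite{SD} showed that linear index codes are dual to locally repairable codes, and the first sentence in the proof of Lemma~\ref{lem:sub} is a form of this duality. Choudhary et al.\ \cite{CGK} applied it to relate scalar index codes to multiple unicast networks. Earlier, Riis \cite{Riis} and Gadouleau and Riis \cite{GR} connected such networks to index codes through guessing games. Variants of the matroid reduction appear in \cite{BKL,MR}.

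\subsection*{Contributions}

Our contribution is a simpler proof; the theorems and the ideas credited above are not new. We express both decoding at a client and encoding on an edge by one transitive relation, the inclusion of kernels. One lemma then replaces index codes by substitutions, in both directions and for both reductions. After it, one direction of the network theorem is the definition of a network code, and the other is a chain of three inclusions. We assume only elementary linear algebra and, for the second theorem, the basic properties of independent sets in a matroid.

Section~\ref{sec:model} gives the definitions. Sections~\ref{sec:net} and~\ref{sec:mat} prove the two theorems, and Section~\ref{sec:nonlin} treats non-linear codes. Section~\ref{sec:disc} compares the argument with earlier ones, and Section~\ref{sec:concl} concludes.

\section{Model}\label{sec:model}

We work in the model of \cite{ESG}. Fix a block length $n\geq1$ and an alphabet $\Sigma$ of size $q\geq2$. Messages take values in $A=\Sigma^n$. For linear codes, $\Sigma=\mathbb{F}_q$, and linearity, rank, and dimension are over $\mathbb{F}_q$.

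\subsection{Index Coding}

An instance $\mathcal{I}(Z,R)$ has a finite set $Z$ of messages and a set $R$ of clients. A client $(z,H)$ requests $z\in Z$ and holds $H\subseteq Z\setminus\{z\}$.

\begin{definition}[Index Code]
An $(n,q)$ index code of length $c$ is a map $g:A^Z\to\Sigma^c$ such that every client $(z,H)$ has a decoding function that recovers $z$ from the values of $g$ and $H$, on every input. The code is \emph{linear} if $g$ and the decoding functions are linear.
\end{definition}

Let $\mu(\mathcal{I})=\max_H|\{z:(z,H)\in R\}|$. Once $H$ is fixed, the broadcast must determine all messages requested with side information $H$, so $c\geq n\mu(\mathcal{I})$. A code of length $n\mu(\mathcal{I})$ is called \emph{perfect}.

\subsection{Network Coding}

A network $\mathcal{N}$ is built on a directed acyclic graph with edge set $E=\{e_1,\dots,e_m\}$. The set $\mathcal{P}(e)$ of \emph{parents} of $e$ consists of the edges entering the tail of $e$. The \emph{input} edges $S=\{e_1,\dots,e_k\}$ are those that have no parent. The \emph{output} edges $D$ are those that are not a parent of any edge.

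Input edge $e_i$ carries the message $x(e_i)=x_i$, and an onto map $\delta:D\to S$ gives the demands. We write $X=\{x_1,\dots,x_k\}$ and $x=(x_1,\dots,x_k)$. We take $S$ and $D$ to be disjoint, and cover the degenerate case in Remark~\ref{rem:overlap}.

\begin{definition}[Network Code]
An $(n,q)$ network code is a family of maps $f_e:A^k\to A$, $e\in E$, such that:
\begin{enumerate}
\item[(N1)] $f_{e_i}=x_i$ for $e_i\in S$;
\item[(N2)] $f_e=x(\delta(e))$ for $e\in D$;
\item[(N3)] for $e\notin S$, there is a function $\phi_e$ with $f_e=\phi_e\big((f_p)_{p\in\mathcal{P}(e)}\big)$.
\end{enumerate}
The code is \emph{linear} if all $f_e$ and $\phi_e$ are linear.
\end{definition}

\section{Connection to Network Coding}\label{sec:net}

For linear maps $a$ and $b$ with a common domain, write
\[
a\vdash b\quad\text{if}\quad \ker a\subseteq\ker b .
\]
This is the usual relation of functional dependence, and it is transitive. A set of maps is regarded as the single map that lists their values; the empty set is the zero map.

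\begin{lemma}\label{lem:factor}
We have $a\vdash b$ if and only if $b=\phi\circ a$ for some linear map $\phi$.
\end{lemma}
\begin{IEEEproof}
If $a\vdash b$, then $a(v)\mapsto b(v)$ is a well-defined linear map on the image of $a$, and any linear extension serves as $\phi$. The converse is clear.
\end{IEEEproof}

Consider an instance with message set $X\cup Y$, where $Y=\{y_1,\dots,y_m\}$. A \emph{substitution} is a linear map $h:A^k\to A^m$. Putting $(y_1,\dots,y_m)=h(x)$ turns every message into a linear function of $x$. We call $h$ \emph{admissible} if these functions satisfy $H\vdash z$ for every client $(z,H)$.

\begin{lemma}\label{lem:sub}
Suppose that $(y_i,X)$ is a client for every $i$. Then a linear $(n,q)$ index code of length $nm$ exists if and only if an admissible substitution exists.
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem:factor}, a linear map $g:A^k\times A^m\to A^m$ is a linear index code exactly when $(g,H)\vdash z$ for every client, that is, when $H\vdash z$ holds on $\ker g$. So if $\ker g$ is the graph of a substitution $h$, then $g$ is a linear index code exactly when $h$ is admissible.

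The graph of any substitution $h$ is the kernel of $g(x,y)=y-h(x)$. Conversely, the kernel of any linear index code $g$ of length $nm$ is such a graph: its dimension is at least $nk$, and the clients $(y_i,X)$ make its projection to $A^k$ injective, hence bijective.
\end{IEEEproof}

We now recall the reduction.

\begin{definition}[\cite{ESG}]
The instance $\mathcal{I}_{\mathcal{N}}$ has message set $X\cup Y$, with one message $y_i=y_{e_i}$ for each edge. Its clients are:
\begin{enumerate}
\item $R_1=\{(x_i,\{y_i\}):e_i\in S\}$;
\item $R_2=\{(y_i,\{x_i\}):e_i\in S\}$;
\item $R_3=\{(y_e,\{y_p:p\in\mathcal{P}(e)\}):e\notin S\}$;
\item $R_4=\{(x(\delta(e)),\{y_e\}):e\in D\}$;
\item $R_5=\{(y_e,X):e\in E\}$.
\end{enumerate}
\end{definition}

Here $\mu(\mathcal{I}_{\mathcal{N}})=m$. Indeed, $R_5$ gives $m$ requests with the same side information. The requests made with any $H$ lie in $Y$, unless $H=\{y_i\}$, in which case at most one lies in $X$ and at most $m-1$ lie in $Y$.

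\begin{theorem}\label{th:net}
The instance $\mathcal{I}_{\mathcal{N}}$ has a perfect linear $(n,q)$ index code if and only if $\mathcal{N}$ has a linear $(n,q)$ network code.
\end{theorem}
\begin{IEEEproof}
We apply Lemma~\ref{lem:sub}. Given a linear network code, the substitution $y_e=f_e$ is admissible: (N1) covers $R_1$ and $R_2$, (N3) covers $R_3$, (N2) covers $R_4$, and every substitution satisfies $R_5$.

Conversely, take an admissible substitution. Define $f_e$ by (N1) and (N2) on input and output edges, and put $f_e=y_e$ on all other edges. For $e\notin S$, no parent of $e$ is an output edge, so
\begin{equation}\label{eq:chain}
(f_p)_{p\in\mathcal{P}(e)}\ \vdash\ (y_p)_{p\in\mathcal{P}(e)}\ \vdash\ y_e\ \vdash\ f_e .
\end{equation}
The first step uses $R_2$ for the parents that are input edges, the second is $R_3$, and the third uses $R_4$ if $e$ is an output edge. By Lemma~\ref{lem:factor}, (N3) holds with a linear $\phi_e$.
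\end{IEEEproof}

\begin{remark}\label{rem:overlap}
The theorem also holds if some $e_i$ lies in $S\cap D$. Such an edge is not a parent, so side information $\{y_i\}$ comes with at most $k\leq m$ requests, and $\mu$ is still $m$. Under an admissible substitution, $x_i\vdash y_i\vdash x(\delta(e_i))$. This forces $\delta(e_i)=e_i$, so the two definitions of $f_{e_i}$ agree.
\end{remark}

\section{Connection to Matroid Theory}\label{sec:mat}

Let $\mathcal{M}$ be a matroid of rank $k$ on $Y=\{y_1,\dots,y_m\}$, with rank function $r$; see \cite{Ox} for terminology. An \emph{$n$-linear representation} over $\mathbb{F}_q$ consists of $kn\times n$ matrices $M_1,\dots,M_m$ such that, for every $I\subseteq Y$, the matrices indexed by $I$, placed side by side, have rank $nr(I)$. Putting $y_i=xM_i$ and $y_I=(y_i)_{y_i\in I}$, we see that a representation is a substitution with
\begin{equation}\label{eq:rep}
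\rank y_I=nr(I)\qquad\text{for all }I\subseteq Y.
\end{equation}

\begin{definition}[\cite{ESG}]
The instance $\mathcal{I}_{\mathcal{M}}$ has message set $X\cup Y$, where $X=\{x_1,\dots,x_k\}$. Its clients are:
\begin{enumerate}
\item $R_1=\{(x_i,B):B\text{ a basis},\ x_i\in X\}$;
\item $R_2=\{(y,C\setminus\{y\}):C\text{ a circuit},\ y\in C\}$;
\item $R_3=\{(y,X):y\in Y\}$.
\end{enumerate}
\end{definition}

Again $\mu(\mathcal{I}_{\mathcal{M}})=m$, attained by $R_3$. The requests made with any $H$ lie in $Y$, unless $H$ is a basis, in which case only $m$ messages lie outside $H$.

\begin{theorem}\label{th:mat}
The instance $\mathcal{I}_{\mathcal{M}}$ has a perfect linear $(n,q)$ index code if and only if $\mathcal{M}$ has an $n$-linear representation over $\mathbb{F}_q$.
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lem:sub}, it suffices to show that a substitution is admissible exactly when it satisfies \eqref{eq:rep}. The condition for $R_3$ always holds. The condition for $R_1$ says that $y_B:A^k\to A^k$ is injective, that is, of rank $nk$. The condition for $R_2$ says that $y_{C\setminus\{y\}}$ and $y_C$ have the same kernel, that is, the same rank. Both follow from \eqref{eq:rep}.

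Conversely, assume these conditions, and let $J$ be a maximal independent subset of $I\subseteq Y$. Since $J$ lies in a basis $B$ and $y_B$ is onto, $y_J$ is onto. Each $y\in I\setminus J$ lies in a circuit contained in $J\cup\{y\}$, so $y_J\vdash y$. Hence $y_I$ and $y_J$ have the same kernel, and $\rank y_I=n|J|=nr(I)$.
\end{IEEEproof}

\section{Non-Linear Codes}\label{sec:nonlin}

The same argument applies to arbitrary network codes. The ``if'' part below is \cite[Lemma 6]{ESG}, and the ``only if'' part is the analogue for $\mathcal{I}_{\mathcal{N}}$ of the zero-error case of \cite[Theorem 1]{EEL}.

\begin{proposition}\label{prop:nonlin}
For any integer $q\geq2$, the instance $\mathcal{I}_{\mathcal{N}}$ has a perfect $(n,q)$ index code if and only if $\mathcal{N}$ has an $(n,q)$ network code.
\end{proposition}
\begin{IEEEproof}
Take $\Sigma=\mathbb{Z}/q\mathbb{Z}$, allow arbitrary maps as substitutions, and let $a\vdash b$ mean that $b$ is a function of $a$. The proof of Theorem~\ref{th:net} carries over once we check Lemma~\ref{lem:sub} in this setting.

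A map $g:A^k\times A^m\to A^m$ is an index code exactly when $H\vdash z$ holds on each fiber of $g$, for every client. If $h$ is admissible, then $y-h(x)$ is an index code, because its fibers are the graphs of $h$ plus a constant, and adding constants does not affect $\vdash$. Conversely, an index code $g$ has a fiber with at least $|A|^k$ points. The clients $(y_i,X)$ make the projection of this fiber to $A^k$ injective, hence bijective. So the fiber is the graph of an admissible substitution.
\end{IEEEproof}

\section{Discussion}\label{sec:disc}

We compare the proof of Theorem~\ref{th:net} with the earlier proofs, one direction at a time.

\subsection{From Network Codes to Index Codes}

Both \cite{ESG} and \cite{EEL} construct and verify a decoder for each family of clients. For example, the client of an edge removes its side information from the broadcast, applies the local encoding function, and subtracts the result from another part of the broadcast. We use the same encoder but omit these constructions. On its kernel, the conditions to be checked are (N1)--(N3) themselves.

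\subsection{From Index Codes to Network Codes}

The proof in \cite{ESG} inverts an $nm\times nm$ block of the encoder, transfers the decoders to the normalized code, determines which blocks vanish or are invertible, and compares coefficients. Here the dimension count and \eqref{eq:chain} replace all four steps.

The proof in \cite{EEL} contains the same count. It then installs the decoders, at the fixed broadcast value, as local encoding functions. The global functions are defined from these by recursion along the network, so even with zero error one must verify that running the network reproduces the edge messages of the index code. We read the global functions directly from the kernel. There is then no recursion to analyze, and each edge is checked on its own by \eqref{eq:chain}. The result of \cite{EEL} also allows unequal capacities and a positive error probability. These lie outside the theorem of \cite{ESG}, and we do not treat them.

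The duality results of \cite{SD,CGK} do not by themselves give Theorem~\ref{th:net}. The equivalence with networks in \cite{SD} permits correlated sources, whereas Lemma~\ref{lem:sub} makes $x$ range over all of $A^k$. The equivalence in \cite{CGK} concerns scalar codes for a multiple unicast network built from an index coding instance, and it passes through dual matroids.

\section{Conclusion}\label{sec:concl}

Both reductions of El Rouayheb, Sprintson, and Georghiades follow from the fact that, for their instances, the kernels of perfect linear index codes are the graphs of admissible substitutions. For a matroid, these substitutions are its multilinear representations. For a network, they give its linear codes once the input and output edges are reset. Replacing the kernel by a largest fiber gives the non-linear zero-error equivalence for networks.

\begin{thebibliography}{99}

\bibitem{ESG} S. El Rouayheb, A. Sprintson, and C. Georghiades, ``On the index coding problem and its relation to network coding and matroid theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~7, 2010. Statement numbers refer to arXiv:0810.0068.

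\bibitem{BK} Y. Birk and T. Kol, ``Informed-source coding-on-demand (ISCOD) over broadcast channels,'' in \emph{Proc. IEEE INFOCOM}, 1998, pp.~1257--1264.

\bibitem{BBJK} Z. Bar-Yossef, Y. Birk, T. S. Jayram, and T. Kol, ``Index coding with side information,'' in \emph{Proc. IEEE FOCS}, 2006, pp.~197--206.

\bibitem{EEL} M. Effros, S. El Rouayheb, and M. Langberg, ``An equivalence between network coding and index coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~5, pp.~2478--2487, 2015. Statement numbers refer to arXiv:1211.6660.

\bibitem{Maz} A. Mazumdar, ``On a duality between recoverable distributed storage and index coding,'' arXiv:1401.2672, 2014.

\bibitem{SD} K. Shanmugam and A. G. Dimakis, ``Bounding multiple unicasts through index coding and locally repairable codes,'' arXiv:1402.3895, 2014.

\bibitem{CGK} A. Choudhary, V. K. Gummadi, and P. Krishnan, ``Optimal index codes via a duality between index coding and network coding,'' arXiv:1711.06487, 2017.

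\bibitem{Riis} S. Riis, ``Graph entropy, network coding and guessing games,'' arXiv:0711.4175, 2007.

\bibitem{GR} M. Gadouleau and S. Riis, ``Graph-theoretical constructions for graph entropy and network coding based communications,'' arXiv:1010.2619, 2010.

\bibitem{BKL} A. Blasiak, R. Kleinberg, and E. Lubetzky, ``Lexicographic products and the power of non-linear network coding,'' arXiv:1108.2489, 2011.

\bibitem{MR} V. T. Muralidharan and B. S. Rajan, ``Linear network coding, linear index coding and representable discrete polymatroids,'' arXiv:1306.1157, 2013.

\bibitem{Ox} J. Oxley, \emph{Matroid Theory}, 2nd ed. Oxford University Press, 2011.

\end{thebibliography}
\end{document}
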